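\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}
\title{Tire track geometry: which rotation numbers occur?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed convex plane curve is a {\it bicycle curve} with rotation number $\rho$ if all arcs making up the fraction $\rho$ of its perimeter have chords of equal length. Put $\Delta_n=n^2(n\tan\pi\rho\,\cot n\pi\rho-1)$, where $0<\rho<1/2$. We prove that a non-circular bicycle curve exists if $0<\Delta_n\le1/12$ for some $n$, and that none exists if $|\Delta_n|\ge9$ for all $n>1/\rho$. For large $n$ we find the asymptotically exact condition, $0<\Delta_n<1/8$.

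Thus the rotation numbers that admit only circles form a nowhere dense set filling more than $85\%$ of the interval. This set contains all fractions with denominator at most $10$ and infinitely many others, but it misses a dense set of rational numbers.
\end{abstract}

\section{Introduction and outline of results}

The tracks of a bicycle usually reveal the direction in which it moved. Among closed convex front tracks, the exceptions are the bicycle curves studied by Tabachnikov \cite{Ta}. The same curves solve the planar version of Ulam's flotation problem: they bound the convex bodies that float in equilibrium in every position \cite{Au}. In that setting the rotation number is called the perimetral density.

Call $\rho$ {\it rigid} if every convex bicycle curve with rotation number $\rho$ is a circle, and {\it flexible} otherwise. We assume no smoothness or strict convexity. The value $1/2$ is flexible \cite{Au,Ta}, so we take $0<\rho<1/2$. The following question is part of Problem 2 in \cite{Ta}.

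\begin{problem}\label{prob}
Which rotation numbers are rigid?
\end{problem}

To our knowledge, rigidity has been proved for five values. The cases $1/3$ and $1/4$ are in \cite{BMO,Ta}. The cases $1/5$ and $2/5$ were treated in \cite{BMO} with some numerical support, and recently by Asipchuk and Kosmakov \cite{AK}. The case $1/6$ is due to Asipchuk, Kosmakov and Zatitskii \cite{AKZ1}, who also handled $1/8$ and $3/8$ for centrally symmetric curves \cite{AKZ2}. In the opposite direction, Wegner \cite{We1,We2} found families of non-circular examples, given by elliptic functions; see also \cite{BLPT}.

Set
$$
\omega=\pi\rho,\qquad \tau=\tan\omega,\qquad \Phi_n=n\tau\cot n\omega,\qquad \Delta_n=n^2(\Phi_n-1),
$$
with $\Phi_n=\infty$ if $\sin n\omega=0$. The mode-locking theorem \cite[Theorem 7]{Ta} states that the circle has a non-trivial infinitesimal deformation exactly when $\Delta_n=0$ for some $n\ge2$. Our main result is a global version of it:
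\begin{equation}\label{main}
\begin{array}{rcl}
0<\Delta_n\le 1/12\ \mbox{ for some } n&\Longrightarrow&\rho\mbox{ is flexible},\\[2pt]
|\Delta_n|\ge 9\ \mbox{ for all } n>1/\rho&\Longrightarrow&\rho\mbox{ is rigid}.
\end{array}
\end{equation}

Section \ref{formulas} collects the basic identities. In Section \ref{construct} we prove the first line of (\ref{main}), which is Theorem \ref{flex}. It follows that the flexible numbers contain an open dense set. In particular, many of them are rational, for example $67/183$, although $\Delta_n$ never vanishes at a rational $\rho$ \cite{Cy}.

Sections \ref{convex}--\ref{rigidity} prove the second line, which is Theorem \ref{rigid}. In Section \ref{numbers} we deduce rigidity for more than $85\%$ of all $\rho$, for all fractions with denominator at most $10$, for an explicit infinite family of fractions, and for $\rho=1/q$ with $q$ in a set of density one.

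Section \ref{sharp} closes the gap in (\ref{main}) asymptotically. Theorem \ref{sharpthm} shows that, for large $n$, only positive values of $\Delta_n$ matter and the optimal constant is $1/8$. For small $n$ the gap remains, so Problem \ref{prob} is not settled completely; see Remark \ref{open}.

Finally, a word on what is borrowed. The curves of Section \ref{construct} are Wegner's, written in terms of theta functions; the new point is the range of rotation numbers that they cover while remaining convex. The differential equation for the chord angle is from \cite{BMO,Ta}, and it was combined with Fourier series and the closing condition in \cite{AK}, for $\rho=1/5,2/5$. The constancy of the area cut off by the chord goes back to \cite{Au}. Lemma \ref{GN} consists of inequalities of Gagliardo--Nirenberg type.

\section{Formul\ae\ for the chord angle}\label{formulas}

For a function $f$ put $f^\pm(x)=f(x\pm\omega)$. If $f$ is $2\pi$-periodic, $\av f$ is its mean and $\hat f(n)$ are its Fourier coefficients. The norms $\|f\|_p$ are taken with respect to the mean, and $\|f\|=\|f\|_2$.

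Let $\Gamma(x)$ be a convex bicycle curve of perimeter $2\pi$ in the complex plane, parameterized counterclockwise by arc length. Write
$$\Gamma'=e^{i\theta},\qquad \Gamma^+-\Gamma^-=2Le^{i\psi}.$$
By convexity, $\theta$ is non-decreasing and the angles $\theta^+-\psi$ and $\psi-\theta^-$ lie in $[0,\pi]$.

\begin{lemma}\label{basic}
The function $\theta$ is Lipschitz, and $\theta^\pm=\psi\pm\alpha$, where $0<\alpha<\pi$, $L\psi'=\sin\alpha$ and $|\alpha'|\le\psi'$. The functions
$$b=\tfrac12(\alpha^++\alpha^-),\qquad Y=\tfrac12(\alpha^+-\alpha^-),\qquad \chi=\tfrac12(\psi^++\psi^-)$$
satisfy $0<b<\pi/2$, $\av b=\omega$, $\psi^\pm=\chi\pm b$, $\theta=\chi-Y$, and
\begin{gather}
Lb'=\cos b\,\sin Y,\qquad L\chi'=\sin b\,\cos Y,\qquad |Y'|\le\chi',\label{ode}\\
\Phi_n\hat Y(n)=\tau\,\widehat{b'}(n)\qquad(n\ne0).\label{fourier}
\end{gather}
If $\Phi_n=\infty$, then (\ref{fourier}) means that $\hat Y(n)=0$.
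\end{lemma}

\proof The function $\psi$ is Lipschitz, and $e^{i\theta^+}-e^{i\theta^-}=2iL\psi'e^{i\psi}$ almost everywhere. Hence the two angles are equal, say to $\alpha$, and $L\psi'=\sin\alpha$. The monotone functions $\theta^\pm$ have the Lipschitz sum $2\psi$, so they are Lipschitz, and $(\psi\pm\alpha)'\ge0$. Since $\av\alpha=\omega$ and $L|\alpha'|\le\sin\alpha$, Gronwall's inequality keeps $\alpha$ away from $0$ and $\pi$.

The equalities $\theta=\psi^+-\alpha^+=\psi^-+\alpha^-$ give the formulas for $\psi^\pm$ and $\theta$, and then (\ref{ode}). By (\ref{ode}), $\cos b$ solves a linear homogeneous differential equation, so it does not vanish. Finally, (\ref{fourier}) is the Fourier transform of $Y^++Y^-=b^+-b^-$.
\proofend

Since $\psi'>0$, we may view $\alpha$ as a $1$-Lipschitz function of $\psi$. We write it as $\alpha[\psi]$; thus $\alpha[\chi\pm b]=b\pm Y$.

\begin{lemma}\label{integrals}
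For every $x$,
\begin{equation}\label{rear}
\int_{-b}^{b}\cot\alpha[\chi+\xi]\,e^{i\xi}\,d\xi=2\cos b .
\end{equation}
The following quantities do not depend on $x$:
$$
J=\frac12\int_{-b}^{b}\cot\alpha[\chi+\xi]\,d\xi-\ln\cos b,\qquad
K=\iint_{-\omega<t<t'<\omega}e^{i(\theta(x+t')-\theta(x+t))}\,dt\,dt'.
$$
\end{lemma}

\proof The rear track $\gamma=(\Gamma^++\Gamma^-)/2$ satisfies $\gamma'=\cos\alpha\,e^{i\psi}$ and $\gamma^+-\gamma^-=2L\cos b\,e^{i\chi}$. Changing the variable from $x$ to $\psi$ gives (\ref{rear}). The same change shows that
$$J'=\frac{\cos\alpha^+-\cos\alpha^-}{2L}+b'\tan b=0.$$
Finally, $K'=2L(e^{i(\theta^+-\psi)}-e^{i(\psi-\theta^-)})=0$.
\proofend

\begin{lemma}\label{Phi}
For $n\ge2$, the function $\Phi_n(\omega)$ decreases between its poles. If $n\omega<\pi$, then $1-\Phi_n\ge(n^2-1)\tau^2/3$. If $n$ is odd and $n\omega>(n-1)\pi/2$, then $\Phi_n>n^2$.
\end{lemma}

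\proof Pair the terms $j$ and $n-j$ in $n\cot n\omega=\sum_{j=0}^{n-1}\cot(\omega+j\pi/n)$ to get
$$\Phi_n-1=\sum_{j=1}^{n-1}\frac{\sin^2\omega}{\sin^2\omega-\sin^2(j\pi/n)}.$$
Each term is decreasing. For $n\omega<\pi$ it is at most $-\tau^2\csc^2(j\pi/n)$, and $\sum\csc^2(j\pi/n)=(n^2-1)/3$. In the last case, $\Phi_n=n\cot\eps\,\tan n\eps$ with $\eps=\pi/2-\omega<\pi/(2n)$.
\proofend

\section{Constructing bicycle curves near a resonance}\label{construct}

\begin{theorem}\label{flex}
If $0<\Delta_n\le1/12$ for some $n\ge2$, then there is a real analytic, strictly convex, non-circular bicycle curve with rotation number $\rho$.
\end{theorem}

By Lemma \ref{Phi}, the hypothesis forces $n\ge4$ and $n\omega>\pi$. Let $0<r\le1/(8n)$ and $Q=-r^2$. The function
$$\vartheta(z)=\prod_{j\ge0}(1-Q^jz)(1-Q^{j+1}/z)$$
has simple zeros at the integer powers of $Q$, and $\vartheta(Qz)=\vartheta(1/z)=-\vartheta(z)/z$. Summing over odd $k>0$, put
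$$
C(t)=\sum Q^{(k^2-1)/8}\cosh k\delta\,\cos kt,\qquad S(t)=\sum Q^{(k^2-1)/8}\sinh k\delta\,\sin kt .
$$
Define $\delta\in(0,1.2/n)$ by $C(0)=nS'(0)$. This root exists, is unique, and depends continuously on $r$. Indeed, the first term of $C(0)-nS'(0)$ is $\cosh\delta-n\sinh\delta$; on this interval the other terms contribute less than $0.02$ to the function and less than $0.02n$ to its derivative in $\delta$. Set
$$A=-e^{-2\delta},\qquad \zeta=re^{\delta+inx},\qquad \Gamma(x)=e^{ix}\,\frac{\vartheta(A^2\zeta)}{\vartheta(\zeta)} .$$

\begin{lemma}\label{theta}
The closed curve $\Gamma$ has constant speed and is not a circle. It is strictly convex if
\begin{equation}\label{conv}
8nr\cosh\delta<(1-re^\delta)(1-r^2).
\end{equation}
If $C(n\omega)\sin\omega=S(n\omega)\cos\omega$, then $|\Gamma^+-\Gamma^-|$ is constant.
\end{lemma}

\proof Let $\eta=e^{in\omega}$. Then $\Gamma^+-\Gamma^-=e^{ix}P_\omega(\zeta)/(\vartheta(\eta\zeta)\vartheta(\zeta/\eta))$, where
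$$P_\omega(z)=e^{i\omega}\vartheta(A^2\eta z)\vartheta(z/\eta)-e^{-i\omega}\vartheta(A^2z/\eta)\vartheta(\eta z).$$
By Jacobi's triple product, $\eta^{-1}\vartheta(A\eta^2)$ is a real constant times $C(n\omega)-iS(n\omega)$. The functional equation of $\vartheta$ then gives
\begin{equation}\label{zero}
P_\omega(\eta/A)={\rm const}\cdot\eta\,\bigl(C(n\omega)\sin\omega-S(n\omega)\cos\omega\bigr).
\end{equation}
The quotient $P_\omega(z)/(\vartheta(A\eta z)\vartheta(Az/\eta))$ is invariant under $z\mapsto Qz$. If (\ref{zero}) vanishes, it is an elliptic function with at most one simple pole, hence a constant. For real $x$ we have $Q/(A\zeta)=\bar\zeta$, so $\vartheta(A\zeta)=\overline{\vartheta(\zeta)}$. The same holds with $\eta^{\pm1}\zeta$ in place of $\zeta$. Therefore the chord has constant length.

Next let $\dot P=\partial_\omega P_\omega|_{\omega=0}$. Differentiating (\ref{zero}) and using $P_0=0$ and $C(0)=nS'(0)$, we get $\dot P(1/A)=0$. As before, $\dot P(z)/\vartheta(Az)^2$ is constant. Thus
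$$\Gamma'={\rm const}\cdot e^{ix}\,\overline{\vartheta(\zeta)}^{\,2}/\vartheta(\zeta)^2,$$
and this constant is not zero, since $\Gamma(x+2\pi/n)=e^{2\pi i/n}\Gamma(x)\ne\Gamma(x)$. The tangent makes one full turn, at the rate $1-4n\,{\rm Re}\,(\zeta\vartheta'(\zeta)/\vartheta(\zeta))$. Logarithmic differentiation of the product shows that this rate has a non-zero $n$-th harmonic, and that
$$|\zeta\vartheta'(\zeta)/\vartheta(\zeta)|\le\frac{2r\cosh\delta}{(1-re^\delta)(1-r^2)}.$$
The remaining claims follow.
\proofend

\noindent{\bf Proof of Theorem \ref{flex}}. Put $t=n\omega$ and $s=\sin^2t$. The chord condition of Lemma \ref{theta} reads $\Phi_n=\Psi(r)$, where
$$\Psi(r)=\frac{S(t)}{S'(0)\sin t}\cdot\frac{C(0)\cos t}{C(t)}.$$
This function is continuous and tends to $1$ as $r\to0$. Let $a=\sinh3\delta/\sinh\delta$, so that $\cosh3\delta/\cosh\delta=a-2$. Divide $S$ by $\sinh\delta$ and $C$ by $\cosh\delta$. Up to an error of at most $50r^6$ in each of the four factors, $\Psi$ equals
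$$\frac{1-a(3-4s)r^2}{1-3ar^2}\cdot\frac{1-(a-2)r^2}{1-(a-2)(1-4s)r^2}.$$
Here the product of the numerators exceeds that of the denominators by $8sr^2(1+a(a-2)r^2)$, and the latter product is less than $1$. Hence
\begin{equation}\label{Psi}
\Psi(r)\ge1+8sr^2-300r^6 .
\end{equation}
Since $\cot t=\Phi_n/(n\tau)<1.01/\pi$, we have $s>0.9$. Thus $\Psi(1/(9n))>1+1/(12n^2)$, and $\Psi(r)=\Phi_n$ for some $r<1/(9n)$. For this $r$, the left side of (\ref{conv}) is below $0.93$ and the right side is above $0.96$.
\proofend

\begin{coro}
The flexible numbers contain an open dense subset of $(0,1/2)$. The number $67/183$ is flexible.
\end{coro}

\proof For $1\le k\le n/2-1$, the function $\Phi_n$ decreases from $+\infty$ to $0$ as $\rho$ runs over $(k/n,(k+\frac12)/n)$. So each of these intervals contains an interval of flexible numbers. For $\rho=67/183$ one has $\Delta_4=16\tau^2(5-\tau^2)/(\tau^2-1)=0.032\ldots$
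\proofend

\section{Restrictions imposed by convexity}\label{convex}

We return to an arbitrary convex bicycle curve. Let $b_0\le\omega\le b_1$ be the minimum and the maximum of $b$.

\begin{lemma}\label{Ybound}
One has $|Y|<b/2$.
\end{lemma}

\proof Suppose that $Y\ge b/2$; the other case is symmetric. For $0\le\xi\le b$, the Lipschitz property gives $\alpha[\chi+\xi]\ge b/2+\xi$ and $\alpha[\chi-\xi]\le3b/2-\xi$. The imaginary part of (\ref{rear}) then yields
$$0\le\int_0^b\bigl(\cot(b/2+\xi)-\cot(3b/2-\xi)\bigr)\sin\xi\,d\xi .$$
The first factor is odd about $\xi=b/2$ and positive to the left of this point. Since $\sin\xi$ increases, the integral is negative, a contradiction.
\proofend

\begin{lemma}\label{osc}
One has $\sec b_1-1\le2(\sec b_0-1)$.
\end{lemma}

\proof Put $c=\cos b$. By (\ref{rear}),
$$J=c-\ln c+\frac12\int_{-b}^b\cot\alpha[\chi+\xi]\,(1-\cos\xi)\,d\xi .$$
At an extremum of $b$ we have $Y=0$, so $|\xi|\le\alpha[\chi+\xi]\le2b-|\xi|$. Evaluating the resulting integrals gives
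$$2c-1+\ln2+(1-2c^2)\ln\frac{1+c}{c}\ \le\ J\ \le\ 1+\ln\Bigl(1+\frac{\sec b-1}2\Bigr).$$
We use the upper bound at $b_0$ and the lower bound at $b_1$. It remains to check that the left side is at least $1+\ln(1+(\sec b-1)/4)$. The difference is
$$f=\ln\frac{2(1+c)}{1+3c}-2c^2\ln\frac{1+c}{2c}+2(1-c)\bigl((1+c)\ln2-1\bigr).$$
For $z\ge1$ one has $2(z-1)/(z+1)\le\ln z\le(z-1/z)/2$. Hence
$$\frac f{2(1-c)}\ge0.193-0.057c-\frac{1+3c}{6+16c+10c^2}\ge\frac{0.158-0.254c+0.448c^2}{6+16c+10c^2}>0 .$$
\proofend

Define $V>0$ by $\cosh V=\sec b$, and let $V_\omega$ be its value for $b=\omega$. Then $db=\cos b\,dV$ and $\tanh V=\sin b$. Put
\begin{gather*}
W=L(V-V_\omega),\qquad y=\sin Y,\qquad m=\|y\|,\qquad B=Y-y,\\
\ell=\frac{\sin\omega}L,\qquad h=\ell\,\frac{\cos b}{\cos\omega},\qquad E=\frac{\tau(b-\omega)}\ell-W .
\end{gather*}
By (\ref{ode}),
$$W'=y,\qquad |y'|\le\chi',\qquad \tau b'=hy,\qquad \frac{dE}{dW}=\frac h\ell-1.$$
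Equation (\ref{fourier}) takes two equivalent forms:
\begin{gather}
(\Phi_n-1)\hat Y(n)=\hat N(n),\qquad N=(h-\ell)y+(\ell-1)y-B,\label{Neq}\\
(\ell-\Phi_n)\hat W(n)=\Phi_n\hat B(n)/(in)-\ell\hat E(n).\label{Weq}
\end{gather}

\begin{lemma}\label{consts}
The following estimates hold.
\begin{itemize}
\item[(a)] $\max\chi'\le L^{-1}\sin b_1\le\sqrt2\min\chi'\le\sqrt2$, \ $\|\chi'-1\|^2\le0.0304$, \ and $b_1\le\sqrt2\,\omega$.
\item[(b)] $\max V-\min V\le\ln2\,\tan(b_1/2)$, \ and $m^2\le0.353L\tan(b_1/2)$.
\item[(c)] $0\le\ell-1\le\sqrt2\,(\frac12\|b-\omega\|^2+0.586m^2)$, \ and $\ell\le1+\frac14\min(1,\omega^2)$.
\item[(d)] $|E|\le\frac12(1-\cos\omega)|W|$, \ $|h-\ell|\le p|W|$, \ and $|B|\le k|y|^3$. Here $(p,k)=(2.26,0.222)$ in general, and $(p,k)=(1.52,0.18)$ if $\omega<\pi/6$.
\end{itemize}
\end{lemma}

\proof (a) For every value $c$ of $\cos b$, Lemma \ref{osc} gives $\cos b_1\ge c/(2-c)$. By Lemma \ref{Ybound},
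$$\sin^2b_1\le\frac{4(1-c)}{(2-c)^2}\le(1-c)(1+c)^2=2\sin^2b\,\cos^2(b/2)\le2(L\chi')^2 .$$
Since $\av{\chi'}=1$, we get
$$\|\chi'-1\|^2\le(\max\chi'-1)(1-\min\chi')\le(\sqrt2-1)^2/(4\sqrt2).$$
The bound on $b_1$ holds because $(\sec b-1)/b^2$ increases.

(b) Use Lemma \ref{osc} and $dV=\tan(b/2)\,d\ln(\sec b-1)$. Then note that $m^2\le\|y'\|\,\|W-\av W\|$ and $\|y'\|\le1.016$.

(c) We have $L=\av{\sin b\cos Y}\le\sin\omega$. Taylor's formula and $1-\cos Y\le0.586y^2$ give
$$\ell-1\le L^{-1}\sin b_1\,\bigl(\tfrac12\|b-\omega\|^2+0.586m^2\bigr).$$
As in (b), $b_1-b_0\le\frac12\ln2\,\sin b_1$. Therefore $\ell-1\le(0.043+0.207)(1-\cos b_1)$, and $1-\cos b_1\le\min(1,\omega^2)$.

(d) If $W\ge0$, then $0\le1-h/\ell\le\ln(\cos\omega/\cos b)$. This logarithm is a convex function of $W$, and it is at most $\sqrt2\,W$ and at most $\ln(2-\cos\omega)\le1-\cos\omega$. If $W\le0$, then $0\le h/\ell-1\le e^z-1$, where $z=\ell|W|\le(1-\cos\omega)\ln2$. By convexity, $(e^z-1)/z\le1+0.443(1-\cos\omega)$.

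Integrating in $W$ gives the bound on $E$. For $p$ we may take $\ell\max(\sqrt2,\ell(1+0.443(1-\cos\omega)))$. Finally, $B/y^3$ increases with $|Y|$, and $|Y|\le\min(\pi/4,\omega/\sqrt2)$.
\proofend

\begin{lemma}\label{GN}
One has
$$\|y^2\|\le\sqrt3\,\|W\|,\qquad\|y^3\|\le\sqrt{15}\,\|Wy\|,\qquad\|Wy\|^2\le\tfrac{\sqrt2}3\av{|W|^3}.$$
Consequently $\|B\|\le0.272\min(1,\omega)\|W\|$, and $\|B\|\le0.221\,\omega\|W\|$ if $\omega<\pi/6$.
\end{lemma}

\proof Since $W'=y$ and $|y'|\le\sqrt2$, integration by parts gives
$$\av{|W|^jy^{2i}}\le\sqrt2\;\frac{2i-1}{j+1}\,\av{|W|^{j+1}y^{2i-2}}\qquad(j\ge0,\ i\ge1).$$
Apply this once or twice. For $B$, use $|y|\le\min(1,\omega)/\sqrt2$.
\proofend

\section{Low harmonics}\label{low}

Equation (\ref{Neq}) says nothing about $n=\pm1$, and it degenerates when $n\omega$ is small. In this section we control these harmonics using the fact that the curve closes up.

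\begin{lemma}\label{first}
One has $0\le\av W\le0.222\tan(b_1/2)\|W\|$ and $2|\hat W(1)|^2\le0.142\|W\|^2$. If $\omega<\pi/6$, then $0.142$ can be replaced by $0.07$.
\end{lemma}

\proof Let $U=V-\av V$. Since $V$ is a convex function of $b$, we have $V_\omega\le\av V$. Since $\pi/2-b=2\arctan e^{-V}$ and $\arctan$ is concave, we have $e^{-V_\omega}\le\av{e^{-V}}$. As $|U|\le\ln2$, it follows that
$$\av V-V_\omega\le\ln\av{e^{-U}}\le0.64\|U\|^2\le0.32\ln2\,\tan(b_1/2)\|U\|.$$

For the first harmonic, use (\ref{ode}) and integrate by parts:
$$0=\av{e^{i\theta}}=\av{(\cos Y-iW')e^{i\chi}}=L\av{(\coth V-V)\chi'e^{i\chi}}.$$
We may subtract the constant $\coth V_\omega-V_\omega$, because $\av{\chi'e^{i\chi}}=0$. With $D=V-V_\omega$, the addition formulas then give $\av{Wge^{i\chi}}=0$, where
$$g=(1-\eta)\cos Y,\qquad \eta=\Bigl(\cosh D-\frac{\sinh D}D\Bigr)\cos b\,\cos\omega .$$
Let $\bar b=\max(b,\omega)$. Then $|D|\le\ln2\,\tan(\bar b/2)$ and $\tan^2(\bar b/2)\cos\bar b<0.172$, so $0\le\eta\le0.35D^2\cos\bar b<0.03$.

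Put $v=\chi-x-\av{\chi-x}$, so that $\|v\|\le\|\chi'-1\|$. For every constant $c>0$,
\begin{equation}\label{W1}
|\hat W(1)|^2\le\|W\|^2\,\|1-cge^{iv}\|^2\le\|W\|^2\,\av{(1-cg)^2+cgv^2}.
\end{equation}
We have $g_0\le g\le1$, with $g_0=0.6858$ in general and $g_0=0.904$ for $\omega<\pi/6$. Take $c=2/(1+g_0)$. The last mean is then at most $(c-1)^2+0.0304c$.
\proofend

Call $n$ {\it low} if $|n|\le2$ or $|n|\omega<\pi/2$. Let $R$ be the sum of the low harmonics of $W$, and write
$$W=G'+R,\qquad \av G=0 .$$

\begin{lemma}\label{Rbound}
One has $\|R\|\le\lambda\|W\|$ and $\|R\|_\infty\le\lambda'\|W\|$, with the following constants:
$$
\begin{array}{c|ccc}
&\omega\ge\pi/6&\pi/12\le\omega<\pi/6&\omega<\pi/12\\ \hline
\lambda^2&0.32&0.49&0.40\\
\lambda'&1.26&1.47&2.12
\end{array}
$$
\end{lemma}

\proof We divide all estimates by $\|W\|$. By Lemma \ref{consts}(d), $\|E\|/\tau^2\le\cos^2\omega/(2+2\cos\omega)$. This bound decreases in $\omega$, and it is below $0.238$, $0.201$, $0.147$ at $\omega=\pi/12,\pi/6,\pi/4$. If $0\le\Phi_n<1$, then (\ref{Weq}) and $\ell\ge1$ give
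\begin{equation}\label{lown}
|\hat W(n)|\le\frac{|\hat E(n)|+\Phi_n|\hat B(n)|/|n|}{1-\Phi_n}.
\end{equation}

{\it Case $\omega\ge\pi/6$.} The low numbers are $0,\pm1,\pm2$, and $\Phi_2=1-\tau^2$. If $\tau\le1$, then by (\ref{lown}) the second harmonic has norm at most $0.201+0.136\,\omega(\tau^{-2}-1)<0.35$. If $\tau\ge1$, then by (\ref{Weq}) its norm is at most $1.25\cdot0.147+0.136<0.35$. With Lemma \ref{first}, we obtain
$$\lambda^2\le0.222^2+0.142+0.35^2,\qquad\lambda'\le0.222+\sqrt2\,(0.377+0.35).$$

{\it Case $\pi/12\le\omega<\pi/6$.} For low $n$ with $|n|\ge2$, Lemma \ref{Phi} and (\ref{lown}) give $|\hat W(n)|\le3c_n/(n^2-1)$, where $c_n=\tau^{-2}(|\hat E(n)|+|\hat B(n)|/2)$. The $\ell^2$-norm of $(c_n)$ is at most $0.238+0.1105\,\omega\tau^{-2}<0.641$. Also $\sum_{|n|\ge2}9/(n^2-1)^2<1.56^2$. Hence
$$\lambda^2\le0.087^2+0.07+0.641^2,\qquad\lambda'\le0.087+\sqrt{0.14}+1.56\cdot0.641 .$$

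{\it Case $\omega<\pi/12$.} Here we use the integral $K$ of Lemma \ref{integrals}. Put $u=\theta-x=(\chi-x)-Y$ and $d=u(x+t')-u(x+t)$. Then $\iint\sin(t'-t-\omega+d)\,dt\,dt'$ is constant. By Lemmas \ref{Ybound} and \ref{consts}(a), $|d|\le(3\sqrt2-2)\omega$. Expand in $d$; the remainder is at most $\omega d^2/2+|d|^3/6\le0.875\,\omega d^2$.

Let $\sigma(x)$ be the standard deviation of $u$ on $[x-\omega,x+\omega]$, so that $\iint d^2=4\omega^2\sigma^2$. We get
$$2\int_{-\omega}^\omega u(x+t)\sin t\,dt={\rm const}+H(x),\qquad|H|\le3.5\,\omega^3\sigma^2 .$$
For $0<n\omega<\pi/2$, concavity of the sine gives
$$\int_{-\omega}^\omega\sin t\,\sin nt\,dt\ge\tfrac23\,\omega\sin\omega\,\sin n\omega.$$
Since $\hat Y(n)=-\sin^2(n\omega)\hat u(n)$, it follows that
\begin{equation}\label{area}
|\hat W(n)|\le\frac{|\hat Y(n)|+|\hat B(n)|}n\le\frac{3|\hat H(n)|}{4\omega}+\frac{|\hat B(n)|}n .
\end{equation}

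It remains to bound $\sigma$. The Poincar\'e inequality on the interval gives
$$\|\sigma\|_4\le\|Y\|_4+\frac{2\omega}\pi\|\chi'-1\|_4 .$$
In the present range $Y^2\le1.012y^2$, so $\|Y^2\|\le1.76$ by Lemma \ref{GN}. Also $\omega/L\le1.029$, so
$$\|\chi'-1\|\le\|\chi'-\ell\|\le L^{-2}+\|Y^2\|/\sqrt2\le1.15\,\omega^{-2}.$$
As $|\chi'-1|\le\sqrt2-1$, we obtain $\|\sigma^2\|\le(\sqrt{1.76}+\sqrt{0.2})^2<3.15$. Thus $3\|H\|/(4\omega)\le8.27\omega^2<0.567$. Moreover, $\|B\|<0.058$ and $\av W<0.042$. There are fewer than $\pi/\omega$ non-zero low numbers, so (\ref{area}) gives
$$\lambda^2\le0.042^2+0.625^2,\qquad\lambda'\le0.042+8.27\omega^2\sqrt{\pi/\omega}+0.058\,\pi/\sqrt3 .$$
\proofend

\section{Rigidity away from the resonances}\label{rigidity}

The next lemma is the key estimate. It bounds the nonlinear term of (\ref{Neq}) linearly in $G$, which is roughly the second antiderivative of $Y$. This is the source of the factor $n^2$ in $\Delta_n$.

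\begin{lemma}\label{key}
Every convex bicycle curve satisfies
$$\|N\|+\|B\|\le8.6\|G\|,\qquad m^3\le2.1\|G\| .$$
\end{lemma}

\proof Put $\Lambda=1/(1-\lambda^2)$. The functions $G'$ and $R$ are orthogonal, and $\|G'\|^2=-\av{Gy}\le m\|G\|$. Hence $\|W\|^2\le\Lambda m\|G\|$. Together with $m^2\le\|y'\|\,\|W\|$, this gives
$$m^3\le1.031\Lambda\|G\|,\qquad\|W\|^3\le1.016\Lambda^2\|G\|^2 .$$
Let $a=\|Wy\|$ and $\Theta=1.016\Lambda^2\lambda'$. Integrating by parts,
$$\av{|W|^3}=\av{W|W|(G'+R)}\le2a\|G\|+\lambda'\|W\|^3\le2a\|G\|+\Theta\|G\|^2 .$$
By Lemma \ref{GN},
$$a\le\Bigl(\tfrac{\sqrt2}3+\sqrt{\tfrac29+\tfrac{\sqrt2}3\Theta}\,\Bigr)\|G\| .$$

Next, $|b-\omega|\le L^{-1}|W|\cos b_0$. By Lemmas \ref{osc} and \ref{consts}(a,b),
$$\frac{m^2\cos^2b_0}{L^2}\le0.353\sqrt2\,\frac{\cos^2b_0}{1+\cos b_1}\le\frac14 .$$
Thus $m\|b-\omega\|^2\le\Lambda\|G\|/4$, and Lemma \ref{consts}(c) gives $(\ell-1)m\le1.04\Lambda\|G\|$. Finally, $\|B\|\le k\sqrt{15}\,a$. Altogether,
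$$\|N\|+\|B\|\le(p+2k\sqrt{15})\,a+1.04\Lambda\|G\| .$$
If $\omega\ge\pi/6$, then $\Theta\le2.8$, $a\le1.72\|G\|$ and $\Lambda\le1/0.68$; the right side is at most $8.4\|G\|$. If $\omega<\pi/6$, then $\Theta\le6$, $a\le2.22\|G\|$ and $\Lambda\le1/0.51$; the right side is at most $8.6\|G\|$.
\proofend

\begin{theorem}\label{rigid}
If $|\Delta_n|\ge9$ for all $n>1/\rho$, then every convex bicycle curve with rotation number $\rho$ is a circle.
\end{theorem}

\proof Let $n>0$ not be low, so that $n\ge3$ and $n\omega\ge\pi/2$. If $n\omega\le\pi$, then $\Phi_n\le0$ or $\Phi_n=\infty$. So $|\Delta_n|\ge9$ in all cases, and (\ref{Neq}) gives
\begin{equation}\label{Gn}
|\hat G(n)|=\frac{|\hat Y(n)-\hat B(n)|}{n^2}\le\frac{|\hat N(n)|+|\hat B(n)|}9 .
\end{equation}
By Lemma \ref{key}, $9\|G\|\le8.6\|G\|$. Hence $G=0$ and $m=0$. By (\ref{ode}), $b$ is constant, and so is the curvature $\theta'=\chi'$.
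\proofend

\section{Rigid rotation numbers}\label{numbers}

Call $n$ a {\it resonance} if $n>1/\rho$ and $|\Delta_n|<9$. By Theorem \ref{rigid}, every flexible number has a resonance. By Lemma \ref{Phi}, a resonance satisfies $n\ge4$, and hence $0<\Phi_n<25/16$.

\begin{coro}
The numbers without a resonance, all of which are rigid, fill more than $85\%$ of $(0,1/2)$ in measure.
\end{coro}

\proof By Lemma \ref{Phi}, the values of $\omega$ with a given resonance $n$ form one interval in each range $k\pi<n\omega<(k+1)\pi$, where $1\le k\le\lfloor n/2\rfloor-1$. On this interval $n\tau>\pi$. Hence $0<\cot n\omega<1/2$, so that $n\omega>(k+0.35)\pi$, and
$$-\frac{d\Phi_n}{d\omega}=(n^2-\Phi_n)\tau+\frac{\Phi_n(\Phi_n-1)}\tau\ge(n^2-2)\tau .$$
The length of the interval is therefore at most $18\cot((k+0.35)\pi/n)/(n^2(n^2-2))$. Since the cotangent is convex, the total length is at most
$$\frac{18}\pi\sum_{n\ge4}\frac{\ln\csc(0.85\pi/n)}{n(n^2-2)} .$$
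The terms with $n\le10$ add up to less than $0.027$. The rest add up to less than $1.017\int_{10.5}^\infty t^{-3}\ln(t/2.64)\,dt<0.009$. The total length is below $0.21<0.15\cdot\pi/2$.
\proofend

\begin{coro}
A fraction $p/q<1/2$ is rigid if $2(q-2p)^2\le q$, or if $q\le10$.
\end{coro}

\proof In the first case put $j=q-2p$ and $\eps=\pi/2-\omega=\pi j/(2q)$; then $\eps\le\pi/6$. If $n\eps<\pi/2$, then $\Phi_n>n^2$ for odd $n\ge3$ and $\Phi_n<0$ for even $n$. So a resonance must have $n\ge q/j$. Since $\cot n\omega$ is then positive, it is at least $\tan(\pi/2q)$. This gives $\Phi_n\ge(q/j^2)\,\eps\cot\eps>1.8$, a contradiction.

For the second case, note that $\Phi_n/n$ depends only on $n$ modulo $q$, so the check is finite. For $q\le10$, these are all the pairs with $n>1/\rho$ and $0<\Phi_n<25/16$:
$$
\begin{array}{c|ccccc}
(\rho,n)&(1/7,10)&(2/7,5)&(1/9,13)&(1/9,22)&(1/10,14)\\ \hline
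\Delta_n\approx&9.9&10.8&-28.0&199.4&93.7
\end{array}
$$
None of them is a resonance.
\proofend

\begin{coro}
The integers $q$ for which $1/q$ is rigid have density one.
\end{coro}

\proof Let $n$ be a resonance for $1/q$, and let $t=n\pi/q\in(k\pi,(k+1)\pi)$. Let $\pi x_k$ be the root of $t\cot t=1$ in this interval. The number $x_k$ is irrational, since otherwise $\pi x_k=\tan\pi x_k$ would be algebraic. The resonance gives $t\cot t=1-\omega^2/3+O(\omega^2k^{-2}+\omega^4)$. The derivative of $f=t\cot t$ is $-t+f(1-f)/t$, so
\begin{equation}\label{approx}
\frac nq-x_k=\frac{1+O(k^{-2}+q^{-2})}{3x_kq^2}.
\end{equation}
Fix a large $k_0$, and count the $q\in(X/2,X]$ for which (\ref{approx}) has a solution.

If $k\le k_0$, then $qx_k$ is within $O(1/q)$ of an integer. By Weyl's equidistribution theorem, this happens for $o(X)$ values of $q$.

If $k_0<k\le k_0\sqrt X$, then for each $k$ the number $n/q$ takes $O(1)$ values, because they lie within $O(X^{-2})$ of $x_k$. Each value determines $q$ up to a factor $1+O(k^{-2}+X^{-2})$. This accounts for $O(k_0\sqrt X+X/k_0)$ values of $q$.

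If $k>k_0\sqrt X$, substitute $x_k=k+\frac12-2/(\pi^2(2k+1))+O(k^{-3})$ into (\ref{approx}) and multiply by $2q(2k+1)$. We find that $4q/\pi^2$ is within $O(k_0^{-2}+1/X)$ of an integer. By Weyl's theorem, this happens for $O(X/k_0^2)+o(X)$ values of $q$.

The upper density of the exceptional $q$ is thus $O(1/k_0)$, and $k_0$ is arbitrary.
\proofend

\section{The exact size of high resonances}\label{sharp}

\begin{theorem}\label{sharpthm}
Let $I\subset(0,1/2)$ be compact and $\eps>0$. There is $n_0$ such that the following holds for all $\rho\in I$.
\begin{itemize}
\item[(a)] If $0<\Delta_n\le1/8-\eps$ for some $n\ge n_0$, then $\rho$ is flexible.
\item[(b)] If $\rho$ is flexible and has no resonance below $n_0$, then $0<\Delta_n<1/8+\eps$ for some $n\ge n_0$.
\end{itemize}
\end{theorem}

For (a), repeat the proof of Theorem \ref{flex} with $r\le(1-\eps)/(8n)$. As $n\to\infty$, we have $\delta\to0$ and $s\to1$. So (\ref{conv}) holds for large $n$, and (\ref{Psi}) covers the required range of $\Delta_n$.

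For (b) we need an arithmetic lemma. From now on, the constants in $O$ and $\lesssim$ depend only on $I$. For a large $n_1=n_1(I)$, let
$$S=\{n\in\Z:\ |n|\ge n_1,\ |\Phi_n-1|\le1/2\},\qquad T=\{n\in S:\ |\Phi_n-1|\le1/(4|n|)\}.$$

\begin{lemma}\label{arith}
\begin{itemize}
\item[(i)] No three elements of $S$ add up to zero.
\item[(ii)] The set $T$ is lacunary: if $0<j<n$ lie in $T$, then $n/j-1\gtrsim1$.
\item[(iii)] If four elements of $T$ add up to zero, they form two opposite pairs.
\end{itemize}
\end{lemma}

\proof For $n\in S$ we have $n\omega\equiv\pi/2-\phi_n\pmod\pi$, where $\phi_n=\arctan(\Phi_n/(n\tau))=O(1/|n|)$. This proves (i).

Let $j<n\le2j$ lie in $T$. From $n(j\omega)=j(n\omega)$ we get $n\phi_j-j\phi_n\in\frac\pi2\Z$. The number $\tau(n\phi_j-j\phi_n)$ differs from $n/j-j/n\ge3/(2j)$ by less than $1/j$, so it is positive. Hence $n/j-j/n\ge\pi\tau/2-1/j$, which proves (ii).

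Let $j_1+j_2+j_3+j_4=0$ in $T$, with $|j_1|\le\dots\le|j_4|$. Then $\sum\phi_{j_i}$ is a small multiple of $\pi$, hence zero. So $\sum1/j_i=O(j_1^{-2})$. On the other hand,
$$\Bigl|\sum\frac1{j_i}\Bigr|=\frac{|j_1+j_4|\,|j_2+j_4|\,|j_3+j_4|}{|j_1j_2j_3j_4|}.$$
If the numerator is not zero, then by (ii) this is $\gtrsim1/|j_1|$. That is impossible for large $n_1$.
\proofend

\noindent{\bf Proof of Theorem \ref{sharpthm}(b)}. Consider a sequence of non-circular curves with $\rho\in I$ and no resonance below $n_0$, where $n_0\to\infty$. We shall find $n\to\infty$ with $0<\Delta_n\le1/8+o(1)$. Such an $n$ is a resonance, so $n\ge n_0$.

Write $|f|_A=\sum|\hat f(n)|$, and let $f_S$, $f_T$ be the parts of $f$ with frequencies in $S$, $T$. Put
$$M=\max|y|,\qquad\mu=\max|\hat y(n)|,\qquad w=|W|_A,\qquad e=w^2+M^2m .$$

{\it Step 1: the curves tend to a circle.} Inequality (\ref{Gn}) holds for $|n|<n_0$, so $\|G\|\le\frac{8.6}9\|G\|+m/n_0^2$. Lemma \ref{key} gives $m\lesssim1/n_0$. Since $y$ is Lipschitz, $M\lesssim m^{2/3}$. Since $W'=y$, Lemma \ref{first} gives $w\lesssim m$. Thus $e\lesssim m^2$. Expanding in powers of $W$ and $y$, we get
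\begin{equation}\label{expand}
|E|_A\lesssim w^2,\qquad|h/\ell-1+\ell W|_A\lesssim w^2,\qquad\ell=1+\tfrac12m^2+O(e).
\end{equation}
Recall also that $E'=(h/\ell-1)y$, and note that $\|B\|\lesssim M^2m$.

{\it Step 2: harmonics outside $S$.} For $n\notin S$ with $|n|\ge2$, we have $|\ell-\Phi_n|\gtrsim1+|\Phi_n|$. For $|n|<n_1$ this follows from Lemma \ref{Phi} and the absence of resonances. By (\ref{Weq}),
$$|\hat W(n)|\lesssim|\hat E(n)|+|\hat B(n)|/|n| .$$
Further, $\hat W(0)=-\hat E(0)$, and (\ref{W1}) with $c=1$ gives $|\hat W(1)|\lesssim w(w+M^2)\lesssim e$. Therefore, with $y_0=y-y_S$,
$$|W-W_S|_A\lesssim e,\qquad\|y_0\|\lesssim wm+e,\qquad\max|\hat y_0(n)|\lesssim w\mu+e .$$

{\it Step 3: harmonics in $S$.} Equation (\ref{Weq}) reads
\begin{equation}\label{onS}
(\Phi_n-\ell)\hat y(n)=\ell\,\widehat{E'}(n)-\Phi_n\hat B(n).
\end{equation}
By Lemma \ref{arith}(i), $W_Sy_S$ has no frequencies in $S$. So by (\ref{expand}) and Step 2, the harmonics of $E'$ in $S$ are those of $-\ell W_Sy_0+fy$, where $|f|_A\lesssim e$. Hence
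\begin{equation}\label{Eprime}
\|(E')_S\|\lesssim em,\qquad|\widehat{E'}(n)|\lesssim e(\mu+w)\quad(n\in S),
\end{equation}
and (\ref{onS}) gives
\begin{equation}\label{Ssum}
\sum_{n\in S}|\Phi_n-1|^2|\hat y(n)|^2\lesssim(M^2m)^2 .
\end{equation}

{\it Step 4: concentration on $T$.} Let $Z=y-y_T$ and $\nu=\mu\ln(1/\mu)$. On $S\setminus T$ we have $|\hat y(n)|^2\le4|n\hat y(n)|\,|(\Phi_n-1)\hat y(n)|$. Since $\|y'\|\lesssim1$, the Cauchy--Schwarz inequality, (\ref{Ssum}) and Step 2 give
$$\|Z\|^2\lesssim M^2m=o(m^2).$$
Since $|\hat y(n)|\le\min(\mu,\sqrt2/|n|)$ and $T$ is lacunary, $|y_T|_A\lesssim\nu$. Hence $m\lesssim\nu$. If $M\ge4|y_T|_A$, then $|Z|\ge M/4$ on an interval of length $\gtrsim M$, so $M^3\lesssim M^2m$. In either case,
$$M\lesssim\nu,\qquad\|Z\|\lesssim\nu^{3/2}=o(\mu).$$

By (\ref{Ssum}) and the absence of resonances, $|\hat y(j)|\lesssim j^2\nu^3$ for $j\in T$ with $|j|<n_0$. Thus $\hat y(j)=o(\mu)$ for each fixed $j$. It follows that $\mu=|\hat y(n)|$ for some $n\in T$ with $n\to\infty$. By lacunarity, it also follows that $\sum_T|\hat y(j)|/|j|=o(\mu)$. Therefore $w=o(\mu)$ and $e=o(\mu^2)$.

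{\it Step 5: the dominant harmonic.} We have $B=y^3/6+O(\nu^5)$ and $\|y^3-y_T^3\|\lesssim\nu^{7/2}$. By Lemma \ref{arith}(iii), the $n$-th coefficient of $y_T^3$ is $3(\|y_T\|^2-\mu^2)\hat y(n)$. Hence
$$\hat B(n)=\tfrac12(m^2-\mu^2)\hat y(n)+o(\mu^3).$$
By (\ref{Eprime}), $\widehat{E'}(n)=o(\mu^3)$, and by (\ref{Ssum}), $\Phi_n=1+O(\nu^3/\mu)$. Substitute these and (\ref{expand}) into (\ref{onS}). The terms with $m^2$ cancel, and
$$\Phi_n-1=\bigl(\tfrac12+o(1)\bigr)\mu^2>0 .$$

{\it Step 6: convexity.} For fixed $j\ge2$, $\Phi_{jn}$ tends to $j^2$ if $j$ is odd, and to infinity if $j$ is even. So $jn\notin T$, and $jn|\hat y(jn)|\le jn\|Z\|=o(n\mu)=o(1)$. The function $\max\chi'-y'$ is non-negative, and its mean is $1+o(1)$. Integrate it against a suitable translate of the Fej\'er kernel of order $j$ in the variable $nx$. This gives $2(1-1/j)n\mu\le1+o(1)$. As $j$ is arbitrary, $n\mu\le1/2+o(1)$, and $0<\Delta_n\le1/8+o(1)$.
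\proofend

\begin{remark}\label{open}
{\rm The number $n_0$ in Theorem \ref{sharpthm} is not explicit. For small $n$, the ranges $-9<\Delta_n\le0$ and $1/12<\Delta_n<9$ remain undecided. The simplest fraction left open is $4/11$, for which $\Delta_4\approx4.15$; the asymptotic constant $1/8$ suggests that it is rigid. We also do not know whether any $1/q$ with $q\ge3$ is flexible.}
\end{remark}

\end{document}
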